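\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KT}{K_2^{T}}
\newcommand{\SK}{\mathrm{SK}_1}
\newcommand{\Cl}{\mathrm{Cl}}
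\newcommand{\sym}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\newcommand{\dvo}{\dv^{\circ}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title[$K_2$ of a curve via relations of bounded degree]{The second $K$-group of a curve via Steinberg relations of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe $K_2$ and $\SK$ of any smooth projective curve over any field by generators and relations of bounded degree. For a curve of genus $g\geq 1$ with a rational point, closed points of degree at most $4g$ and Steinberg relations of degree at most $8g$ suffice. The description is integral and extends Milnor's exact sequence from the projective line to all curves. For elliptic curves we determine all relations among symbols supported in degree at most three. As an application, we show that points of degree at most six suffice in Zagier's formula for $L(E,2)$.
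\end{abstract}

\maketitle

\section{Introduction}
For a curve $X$ over a number field, Beilinson's conjectures \cite{Be} predict the rank of the integral part of $K_2(X)$ and relate its regulator to $L(X,2)$. There are two sides to such a prediction. One has to construct classes and compute their realizations, and one has to know all classes and all relations between them. For elliptic curves the first side is the subject of the theory of the elliptic polylogarithm, from Bloch's dilogarithm \cite{Bl} and the work of Beilinson--Levin \cite{BL} to Sprang's algebraic description of its de Rham realization \cite{Sp}. The present paper concerns the second side, in weight two.\par
Let $X$ be a smooth projective curve over a field $k$, with function field $F$. Write $\KT(X)$ and $\SK(X)$ for the kernel and the cokernel of the tame symbol
\[
	K_2(F)\rightarrow\bigoplus_{x\in X}k(x)^\times .
\]
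Over a number field, $\KT(X)$ agrees with $K_2(X)$ up to torsion. Matsumoto's theorem presents $K_2(F)$ by the Steinberg relations $\{f,1-f\}=0$, but it involves functions and closed points of all degrees. A relation between very simple symbols could, a priori, need Steinberg relations of arbitrarily large degree. The difficulty of recognizing relations is pointed out in \cite{DJZ}. For the projective line, Milnor's exact sequence \cite{Mi1} removes the problem. For elliptic curves over algebraically closed fields, Goncharov and Levin \cite{GL} described $K_2$ by the Steinberg relations of the elliptic dilogarithm and conjectured that these reduce to one explicit family. Bolbachan \cite{Bo} deduced their conjecture from the following analogue of a theorem of Dupont--Poulsen \cite{DP}.
\begin{thm*}[Bolbachan]
Let $E$ be an elliptic curve over an algebraically closed field of characteristic zero. The pre-Bloch group of its function field is generated by functions of degree at most $3$.
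\end{thm*}
He also raised the problem of treating curves of arbitrary genus. His argument chooses individual zeros and poles of a function, so it does not apply over a number field, where a typical function has an irreducible divisor of zeros. Over arbitrary fields, Knudson \cite{Kn} and Wendt \cite{We} approached $K_2$ of an elliptic curve through the homology of $\mathrm{GL}_2$ and $\mathrm{GL}_3$ of its affine coordinate ring. Wendt obtains generators in this way. He leaves the relations undetermined and suggests looking for them in the building of $\mathrm{GL}_4$.\par
We bound both generators and relations, for all curves over all fields. For simplicity, suppose here that $X$ has genus $g\geq1$ and a rational point $o$. Let $V_n\subseteq F^\times$ be the group of functions whose zeros and poles are closed points of degree at most $n$. We say that $f\in F\setminus\{0,1\}$ has \emph{width at most $n$} if, away from $o$, each of its fibres over $0$, $1$ and $\infty$ is a sum of two effective divisors of degree at most $n$. Such a function has degree at most $2n$.
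\begin{thm*}\footnote{Theorem~\ref{thm_main} and Corollary~\ref{cor_pres} give the full statement, which needs no rational point.}
Let $n\geq 4g$, and let $K_2^{[n]}$ be the quotient of $V_n\otimes V_n$ by the elements $a\otimes(-a)$ and the elements $f\otimes(1-f)$ with $f$ of width at most $n$. The tame symbol induces an exact sequence
\[
	0\rightarrow \KT(X)\rightarrow K_2^{[n]}\rightarrow\bigoplus_{\deg x\leq n}k(x)^\times\rightarrow \SK(X)\rightarrow 0 .
\]
Moreover, every element of the Bloch group of $F$ is a linear combination of functions of width at most $4g$.
\end{thm*}
Over an algebraically closed field, this solves Bolbachan's problem with the degree bound $8g$. For an elliptic curve over any field we go one step further: $V_3$ already generates, and Theorem~\ref{thm_elliptic} lists the relations. Besides Steinberg relations, there is one family of six-term relations attached to the points of degree four. This gives, in the language of symbols, the relations that are missing in \cite{We}. It also follows that for $E/\QQ$ the number $L(E,2)/\pi$ is a rational combination of values of the elliptic dilogarithm at points of degree at most six.\par
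The proof has two parts. A function of width at most $n$ is the cross-ratio of four line bundles mapping to a vector bundle of rank two, and a continued fraction algorithm in this bundle lowers the width as long as no point of degree $n$ occurs. To remove a point $x$ of degree $n$, we use a subspace of $k(x)$ of codimension $g$ given by Riemann--Roch. For $n>4g$ any four such subspaces meet, which is what is needed to prove that a certain extension of the ray class group modulo $x$ is associative and commutative.\par
We do not prove that $K_2$ of a curve over a number field has finite rank, nor any new case of Beilinson's conjecture. Our theorem bounds the degrees of the functions which enter that question. It does not bound the heights of their coefficients.

\section*{Acknowledgement}
Filtering $K_2(F)$ by closed points and lifting a presentation of $k(x)^\times$ to small functions is the method of Milnor \cite{Mi1} and Bass--Tate \cite{BT}. Our statement about generators is an application of their method, and the new part is the control of the relations. Lowering the degree of a function by a five-term relation is the idea of \cite{DP} and \cite{Bo}. The integral conventions of Section~\ref{sec_bloch} follow \cite{BJGRY}.

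\section{The Bloch complex of a curve}\label{sec_bloch}
This section fixes notation and recalls the complex which we are going to truncate. Throughout, $X$ is a smooth projective geometrically connected curve of genus $g$ over an arbitrary field $k$, and $F=k(X)$. Points are closed points. We fix a point $o$ of degree $e$ and put
\[
	\gamma:=g+e-1 .
\]
So $\gamma=g$ if $o$ is rational. For a divisor $D$ let $D^\circ$ be its restriction to $X^\circ:=X\setminus\{o\}$, and write $\dvo u:=(\dv u)^\circ$. Since $\deg\dvo u=-e\ord_o(u)$, we have
\begin{equation}\label{eq_ultra}
	\deg\dvo(u-v)\leq\max(\deg\dvo u,\ \deg\dvo v)
\end{equation}
for distinct $u,v\in F^\times$. Our only geometric tool is Riemann's inequality $h^0(\Ecal)\geq\deg\Ecal+r(1-g)$ for a vector bundle $\Ecal$ of rank $r$.

\subsection{Exterior squares and tame symbols}
For a subgroup $V\subseteq F^\times$ containing $-1$, let $\Lambda(V)$ be the quotient of $V\otimes V$ by the elements $a\otimes(-a)$, and let $a\wedge b$ be the class of $a\otimes b$. Then $a\wedge b=-b\wedge a$ and $a\wedge a=(-1)\wedge a$.

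\begin{lem}\label{lem_ext}
Let $W=V\times\pi^{\ZZ}$ with $\pi$ of infinite order. There is a split exact sequence
\[
	0\rightarrow\Lambda(V)\rightarrow\Lambda(W)\xrightarrow{\ \rho\ }V\rightarrow0,
	\qquad \rho(a\pi^i\wedge b\pi^j)=(-1)^{ij}a^jb^{-i}.
\]
\end{lem}
\begin{proof}
The map $(a\pi^i,b\pi^j)\mapsto(a\wedge b,(-1)^{ij}a^jb^{-i})$ is bilinear and kills the pairs $(w,-w)$. The induced map $\Lambda(W)\rightarrow\Lambda(V)\oplus V$ has the inverse $(\alpha,v)\mapsto\alpha+v\wedge\pi$.
\end{proof}

For a set $S$ of points, let $V(S)$ be the group of functions whose divisor is supported in $S$. The quotient $F^\times/V(S)$ embeds into a free abelian group, so its finitely generated subgroups are free. By Lemma~\ref{lem_ext} and a direct limit, we may regard $\Lambda(V(S))$ as a subgroup of $\Lambda(F^\times)$. If $\pi$ is a uniformizer at $x$ and $V$ consists of units at $x$, the tame symbol on $\Lambda(W)$ is $\partial_x(\alpha)=\rho(\alpha)(x)$.

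\subsection{The pre-Bloch group}
Let $P(F)$ be the abelian group generated by symbols $[z_1,z_2,z_3,z_4]$ with $z_i\in\PP^1(F)$, subject to the following rules. The symbol is invariant under $\mathrm{PGL}_2(F)$, changes sign under transpositions, vanishes if two entries agree, and satisfies the \emph{five-term relation}
\[
	\sum_{i=1}^5(-1)^i[z_1,\dots,\widehat{z_i},\dots,z_5]=0 .
\]
Put $[f]:=[\infty,0,1,f]$. Thus $[1]=0$ and $[1/f]=[1-f]=-[f]$. The group $P(F)$ is the quotient of the usual pre-Bloch group by the torsion elements $[f]+[1/f]$ and $[f]+[1-f]$. There is a homomorphism
\[
	\delta\colon P(F)\rightarrow\Lambda(F^\times),\qquad [f]\mapsto f\wedge(1-f)\quad(f\neq0,1).
\]
Indeed, compatibility with the sign rule follows from $f\wedge(-f)=0$, and the five-term relation for distinct points is \cite[Lemma 1.1]{Su}. For repeated points that relation follows from the other rules.

\begin{defin}
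The \emph{Bloch complex} $\Bcal$ of $X$ is
\[
	P(F)\xrightarrow{\ \delta\ }\Lambda(F^\times)\xrightarrow{\ \partial\ }\bigoplus_{x\in X}k(x)^\times ,
\]
placed in degrees $1,2,3$. The kernel of $\delta$ is the \emph{Bloch group} of $F$.
\end{defin}
Matsumoto's theorem \cite[Theorem 11.1]{Mi2} says that the cokernel of $\delta$ is $K_2(F)$. Hence $H^2(\Bcal)=\KT(X)$ and $H^3(\Bcal)=\SK(X)$. By Suslin's theorem \cite{Su}, we have $H^1(\Bcal)\otimes\QQ\cong K_3^{\mathrm{ind}}(F)\otimes\QQ$.

\section{The definition of the bounded Bloch complex}
We now introduce the subcomplexes which will turn out to compute these groups. For $n\geq0$ put
\[
	S_n:=\{o\}\cup\{x\in X:\deg x\leq n\},\qquad V_n:=V(S_n).
\]
For $f\in F\setminus\{0,1\}$ and $c\in\{0,1,\infty\}$, let $f^*c$ be the fibre of $f$ over $c$, regarded as a divisor. It is zero if $f$ is constant.

\begin{defin}
An effective divisor on $X^\circ$ has \emph{width at most $n$} if it is a sum of two effective divisors of degree at most $n$. A function $f\in F\setminus\{0,1\}$ has \emph{width at most $n$} if $(f^*0)^\circ$, $(f^*1)^\circ$ and $(f^*\infty)^\circ$ do.
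\end{defin}
The condition is invariant under $f\mapsto1/f$ and $f\mapsto1-f$. It implies $f,1-f\in V_n$. It also implies $\deg f\leq2n$, because at most one of the three fibres contains $o$. We will always verify it as follows.

\begin{rem}\label{rem_crit}
Suppose that $N_0,N_1,N_\infty$ are effective divisors on $X^\circ$ with
\[
	\dvo f=N_0-N_\infty,\qquad\dvo(1-f)=N_1-N_\infty .
\]
Then $(f^*c)^\circ\leq N_c$ for $c=0,1,\infty$. So a decomposition of $N_c$ into two effective divisors gives a decomposition of $(f^*c)^\circ$ into two smaller ones. In particular, if the $N_c$ have width at most $n$, then so has $f$.
\end{rem}

\begin{defin}
For a set $S\subseteq S_n$ containing $o$, let $P_n(S)$ be the subgroup of $P(F)$ generated by the $[f]$ such that $f$ has width at most $n$ and $f,1-f\in V(S)$. Put $P_n:=P_n(S_n)$. The \emph{$n$-th bounded Bloch complex} is the subcomplex
\[
	\Bcal_n\colon\qquad P_n\rightarrow\Lambda(V_n)\rightarrow\bigoplus_{x\in S_n}k(x)^\times
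\]
of $\Bcal$.
\end{defin}
Every function has width at most its degree, so $\Bcal$ is the union of the $\Bcal_n$. Two things change from $\Bcal_{n-1}$ to $\Bcal_n$: there are new relations supported on the old points, and there are new points. They are treated in the next two sections.

\section{The Steinberg relations via vector bundles of rank two}
In this section we show that, for $n>4\gamma$, the new relations supported on the old points are consequences of the old relations.

\subsection{Framed points}
Let $\Ecal$ be a vector bundle on $X$ with generic fibre $F^2$. A \emph{framed point} is a non-zero map $v_i\colon\Mcal_i\rightarrow\Ecal$ from a line bundle. It determines a point $z_i\in\PP^1(F)$ and a number
\[
	a_i:=\tfrac12\deg\Ecal-\deg\Mcal_i\in\tfrac12\ZZ .
\]
If $z_i\neq z_j$, let $\Delta_{ij}$ be the divisor of zeros of the determinant $d_{ij}\colon\Mcal_i\otimes\Mcal_j\rightarrow\det\Ecal$ of $v_i$ and $v_j$. It is effective of degree $a_i+a_j$.

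Suppose that $z_1,\dots,z_4$ are distinct and projectively equivalent to $(\infty,0,1,f)$. Then $f=d_{13}d_{24}/(d_{14}d_{23})$ and $1-f=-d_{12}d_{34}/(d_{14}d_{23})$. Therefore
\begin{equation}\label{eq_plucker}
\begin{aligned}
	\dv f&=(\Delta_{13}+\Delta_{24})-(\Delta_{14}+\Delta_{23}),\\
	\dv(1-f)&=(\Delta_{12}+\Delta_{34})-(\Delta_{14}+\Delta_{23}).
\end{aligned}
\end{equation}
Conversely, every decomposition of the three fibres arises in this way.

\begin{lem}\label{lem_frame}
Let $f\in F\setminus\{0,1\}$, and let
\[
	f^*0=\Delta_{13}+\Delta_{24},\qquad f^*1=\Delta_{12}+\Delta_{34},\qquad f^*\infty=\Delta_{14}+\Delta_{23}
\]
be decompositions into effective divisors. There are a vector bundle $\Ecal$ and framed points over $(\infty,0,1,f)$ with these six divisors.
\end{lem}
\begin{proof}
Let $b_1,\dots,b_4$ be the vectors $(1,0),(0,1),(1,1),(f,1)$ of $F^2$, and put $T_{ij}:=\Delta_{ij}-\dv\det(b_i,b_j)$. The three sums $T_{12}+T_{34}$, $T_{13}+T_{24}$ and $T_{14}+T_{23}$ all equal $f^*\infty$. Put
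\[
	T:=T_{12}+T_{13}-T_{23},\qquad D_1:=0,\qquad D_j:=T-T_{1j}\quad(j=2,3,4).
\]
Then $T_{ij}=T-D_i-D_j$ for all $i<j$. Let $\Mcal_i:=\Ocal(D_i)$. The subsheaf $\sum_i\Mcal_ib_i$ of the constant sheaf $F^2$ is a vector bundle with determinant $\sum_{i<j}\Ocal(T-\Delta_{ij})\subseteq\Ocal(T)$. At the finitely many points where this inclusion is strict, divide one vector of a local basis by a power of a uniformizer. This gives a larger bundle $\Ecal$ with $\det\Ecal=\Ocal(T)$. The maps $\Mcal_i\rightarrow\Ecal$, $h\mapsto hb_i$, have the required divisors.
\end{proof}

\subsection{Lowering the width}
\begin{prop}\label{prop_width}
For $n>4\gamma$ we have $P_n(S_{n-1})=P_{n-1}$.
\end{prop}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $f$ have width at most $n$, with $f,1-f\in V_{n-1}$. Decompose each of the three divisors $(f^*c)^\circ$ into two effective divisors of degree at most $n$, and let $t$ be the number of the six summands whose degree is exactly $n$. We prove $[f]\in P_{n-1}$ by induction on $t$. For $t=0$ this holds by definition, so let $t>0$.

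Call four framed points \emph{bounded} if the $z_i$ are distinct and every $\Delta_{ij}$ is supported in $S_{n-1}$ and satisfies
\[
	\deg\Delta_{ij}^\circ\leq n,\qquad\deg\Delta_{ij}\leq n+e-1 .
\]
Call the pair $\{i,j\}$ \emph{long} if $\deg\Delta^\circ_{ij}=n$. By \eqref{eq_plucker}, Remark~\ref{rem_crit} and the induction hypothesis:
\begin{enumerate}
\item[(A)] The symbol of a bounded quadruple with fewer than $t$ long pairs lies in $P_{n-1}$.
\end{enumerate}

We first realize $f$ by a bounded quadruple. If one of its three fibres contains $o$, distribute the copies of $o$ one at a time, each time to a summand of that fibre whose current degree is less than $n$. Such a summand exists because $\deg f\leq2n$. The resulting summands have degree at most $n+e-1$, and those which had degree $n$ are unchanged. Lemma~\ref{lem_frame} gives a bounded quadruple with $t$ long pairs and symbol $[f]$. Renumbering only changes the sign of the symbol, so we may assume that $\Delta_{12}=\Delta_{12}^\circ$ has degree $n$.

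Keep $\Ecal$, $v_1$ and $v_2$ fixed. All points of $\Delta_{12}$ have degree less than $n$, so $\Delta_{12}=Y+Y'$ with $Y,Y'$ effective and $0<\deg Y\leq n/2$. From $n>4\gamma$ we get $\deg Y+2\gamma<n$. If $\deg\Delta^\circ_{34}\leq2\gamma$, both summands in
\[
	\Delta_{12}+\Delta_{34}^\circ=Y'+(Y+\Delta_{34}^\circ)
\]
therefore have degree less than $n$. Using this decomposition in \eqref{eq_plucker}, the induction hypothesis gives:
\begin{enumerate}
\item[(B)] If $(v_1,v_2,v_3,v_4)$ is bounded with at most $t$ long pairs and $\deg\Delta_{34}^\circ\leq2\gamma$, then its symbol lies in $P_{n-1}$.
\end{enumerate}

It remains to remove the condition on $\Delta^\circ_{34}$ from (B). We use a second induction, on $\deg\Delta_{34}=a_3+a_4$. By (B) we may assume $a_3+a_4>2\gamma$, and by symmetry $a_3>\gamma$. Put $\Mcal_5:=\Mcal_3(o)$, so that $a_5=a_3-e$. Riemann's inequality gives
\[
	\dim_k\Hom(\Mcal_5,\Ecal)\geq 2a_5+2-2g=2a_3-2\gamma\geq1 .
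\]
Let $m\geq0$ be the largest integer with $me<2a_3-2\gamma$. Vanishing of $d_{35}$ to order at least $m$ at $o$ imposes at most $me$ linear conditions on $v_5\in\Hom(\Mcal_5,\Ecal)$. Choose a non-zero solution $v_5$. If $z_5\neq z_3$, then
\[
	\deg\Delta_{35}^\circ\leq2a_3-e-me\leq2\gamma<n .
\]
Since $2a_3=\deg\Delta_{13}+\deg\Delta_{23}-n\leq n+2e-2$, we also have $\deg\Delta_{35}\leq n+e-2$. For $i\in\{1,2,4\}$ with $z_5\neq z_i$, we have
\[
	\deg\Delta_{i5}=\deg\Delta_{i3}-e\leq n-1 .
\]
Thus all new divisors are supported in $S_{n-1}$, they satisfy the required bounds, and no new pair is long.

The five-term relation expresses $[z_1,z_2,z_3,z_4]$ by four symbols containing $z_5$. Those with a repeated entry vanish, and the others come from bounded quadruples. Statement (A) applies to $[z_1,z_3,z_4,z_5]$ and $[z_2,z_3,z_4,z_5]$, which have lost the long pair $\{1,2\}$. Statement (B) applies to $[z_1,z_2,z_3,z_5]$. The second induction applies to $[z_1,z_2,z_4,z_5]$, since $a_4+a_5<a_3+a_4$.
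\end{proof}

\section{The second $K$-group of a curve}
This section contains the main theorem. We first state what happens when a single point is added, then deduce the theorem, and finally prove the statement about a single point.

\subsection{Adding a closed point}\label{sec_point}
Let $n>2\gamma$, let $S_{n-1}\subseteq S\subseteq S_n$, and let $x\in S_n\setminus S$. So $x$ is a point of $X^\circ$ of degree $n$. Put
\[
	U:=V(S),\qquad W:=V(S\cup\{x\}),\qquad U_1:=\{u\in U:u(x)=1\}.
\]
Let $\Dcal$ be the free abelian group on $S\setminus\{o\}$. A function without zeros and poles on $X^\circ$ is constant. Hence $\dvo$ identifies $U_1$ with a subgroup $\Ncal\subseteq\Dcal$. We write $\Cl:=\Dcal/\Ncal$ for the resulting ray class group, $\bar D$ for the class of $D$, and $\equiv$ for congruence modulo $\Ncal$. An effective divisor in $\Dcal$ is called \emph{admissible} if its degree is at most $n$, and \emph{short} if its degree is at most $n-1$. Every effective divisor on $X^\circ$ of degree at most $n-1$ lies in $\Dcal$.

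\begin{lem}\label{lem_RR}\leavevmode
\begin{enumerate}
\item There is a uniformizer $\pi$ at $x$ with $W=U\times\pi^{\ZZ}$.
\item The evaluation map $U\rightarrow k(x)^\times$ is surjective.
\item If $n>m\gamma$ and $D_1,\dots,D_m\in\Dcal$, there are short divisors $Y_1,\dots,Y_m$ with $Y_i-Y_j\equiv D_i-D_j$ for all $i,j$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), choose $r\in\ZZ$ with $g\leq re-n\leq\gamma$ and a non-zero $\pi\in H^0(\Ocal(ro-x))$. Then $\dv\pi=x+R-ro$ with $R$ effective of degree less than $n$. So $R$ is supported in $S$.

For $D\in\Dcal$ put $H(D):=H^0(\Ocal(D+ro))$, where now $r$ is chosen so that $n-e\leq\deg(D+ro)\leq n-1$. This space has dimension at least $n-\gamma$. For non-zero $h\in H(D)$ the divisor $D+\dvo h$ is short, so $h\in U$ and $h(x)\neq0$. Thus evaluation identifies $H(D)$ with a $k$-subspace of $k(x)$ of codimension at most $\gamma$. If $n>m\gamma$, any $m$ subspaces of codimension at most $\gamma$ have a non-zero element in common.

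For $t\in k(x)^\times$, apply this to $H(0)$ and $tH(0)$ to get (b). For (c), we find non-zero $h_i\in H(D_i)$ with the same value at $x$, and put $Y_i:=D_i+\dvo h_i$.
\end{proof}

Fix $\pi$ as in (a), and let $\rho\colon\Lambda(W)\rightarrow U$ be the map of Lemma~\ref{lem_ext}. It kills $\Lambda(U)$, and $\partial_x\circ\delta$ is trivial. So $\rho\circ\delta$ induces
\[
	\bar\delta\colon Q:=P_n(S\cup\{x\})/P_n(S)\rightarrow U_1 .
\]

\begin{prop}\label{prop_point}\leavevmode
\begin{enumerate}
\item If $n>3\gamma$, then $\bar\delta$ is surjective. Its kernel is generated by sums $[u_1]+\dots+[u_6]$, where $u_i\in U_1$, $u_1\cdots u_6=1$, and each $\dvo u_i$ is a difference of two effective divisors of width at most $n-1$.
\item If $n>4\gamma$, then $\bar\delta$ is an isomorphism.
\end{enumerate}
\end{prop}
We postpone the proof to Section~\ref{sec_proof}.

\subsection{The bounded Bloch complex computes the $K$-groups}
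\begin{thm}\label{thm_main}\leavevmode
\begin{enumerate}
\item For $n\geq3\gamma$ the following sequence is exact:
\[
	\Lambda(V_n)\rightarrow K_2(F)\xrightarrow{\ \partial\ }\bigoplus_{x\notin S_n}k(x)^\times\rightarrow0 .
\]
\item For $n\geq4\gamma$, every $\xi\in P(F)$ with $\delta\xi\in\Lambda(V_n)$ lies in $P_n$.
\end{enumerate}
In particular, $\Bcal_n\hookrightarrow\Bcal$ is a quasi-isomorphism for $n\geq4\gamma$.
\end{thm}
\begin{proof}
(a) The sequence is a complex. Let $x\notin S_n$ have degree $m$, and let $t\in k(x)^\times$. Lemma~\ref{lem_RR}, applied with $m$ in place of $n$ and with $S=S_{m-1}$, gives an element $u\wedge\pi$ whose tame symbol is $t$ at $x$ and trivial at all other points outside $S_{m-1}$. Surjectivity follows by induction on $m$.

Now let $\alpha\in\Lambda(F^\times)$ have trivial tame symbols outside $S_n$. For some $m>n$ and some set $S'$ obtained from $S_{m-1}$ by adding finitely many points of degree $m$, we have $\alpha\in\Lambda(V(S'))$. Let $x$ be one of the added points and $S:=S'\setminus\{x\}$. Then $\rho(\alpha)\in U_1$. By Proposition~\ref{prop_point}(a) and Lemma~\ref{lem_ext}, there is $\xi\in P_m(S')$ with $\alpha-\delta\xi\in\Lambda(V(S))$. Removing the added points one at a time, we move $\alpha$ into $\Lambda(V_{m-1})$ without changing its class in $K_2(F)$. We repeat this until we reach $\Lambda(V_n)$.

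(b) We have $\xi\in P_m(S')$ for some $m>n$ and some $S'$ as above. For $x$ and $S$ as above, $\delta\xi$ lies in $\Lambda(V(S))$, so the class of $\xi$ in $Q$ is killed by $\bar\delta$. Proposition~\ref{prop_point}(b) gives $\xi\in P_m(S)$. Removing the added points, we get $\xi\in P_m(S_{m-1})$, and this group is $P_{m-1}$ by Proposition~\ref{prop_width}. We repeat this until we reach $P_n$.

Together, (a) and (b) say that $\Bcal/\Bcal_n$ is acyclic.
\end{proof}

\begin{cor}\label{cor_pres}
Let $n\geq4\gamma$ and $K_2^{[n]}:=\Lambda(V_n)/\delta P_n$. There are exact sequences
\begin{gather*}
	0\rightarrow K_2^{[n]}\rightarrow K_2(F)\rightarrow\bigoplus_{x\notin S_n}k(x)^\times\rightarrow0,\\
	0\rightarrow\KT(X)\rightarrow K_2^{[n]}\rightarrow\bigoplus_{x\in S_n}k(x)^\times\rightarrow\SK(X)\rightarrow0 .
\end{gather*}
\end{cor}
\begin{proof}
The first sequence follows from Theorem~\ref{thm_main} and Matsumoto's theorem. The second follows from the first by the snake lemma.
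\end{proof}

\begin{rem}
For $X=\PP^1$ and $o=\infty$ we have $\gamma=0$ and $K_2^{[0]}=K_2(k)$. The first sequence is then Milnor's sequence \cite{Mi1} in degree two.
\end{rem}

\begin{cor}
The Bloch group of $F$ is contained in $P_{4\gamma}$. If $k$ is algebraically closed and $g\geq1$, then $P(F)$ is generated by the functions of degree at most $8g$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm_main}(b). In the second case $V_{4g}=F^\times$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_point} via an extension of the ray class group}\label{sec_proof}
We return to the notation of Section~\ref{sec_point}, assume $n>3\gamma$, and identify $U_1$ with $\Ncal$. Call $N=\dvo u\in\Ncal$, with $u\in U_1$, \emph{simple} if either $u=1$, or $u$ has width at most $n$ and $1-u\in\pi U$. In this case let $\sym{N}\in Q$ be the class of $[u]$. If $N$ is simple, then so is $-N$, and
\[
	\sym{0}=0,\qquad\sym{-N}=-\sym{N},\qquad\bar\delta\sym{N}=N .
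\]
The five-term relation gives a restricted additivity of these classes.

\begin{lem}\label{lem_triangle}
Let $A_i,B_i$ for $i=1,2,3$ be admissible divisors such that the differences $D_i:=A_i-B_i$ are congruent to each other.
\begin{enumerate}
\item The divisor $D_i-D_j$ is simple if $A_j$ and $B_j$ are short. It is also simple if $B_i$ and $B_j$ are short.
\item If all $D_i-D_j$ are simple, then $\sym{D_1-D_2}+\sym{D_2-D_3}=\sym{D_1-D_3}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u_i\in U_1$ be the function with $\dvo u_i=D_i-D_1$. If $u_i\neq u_j$, define a divisor $R_{ij}$ on $X^\circ$ by
\[
	\dvo(u_i-u_j)=x+R_{ij}-B_i-B_j-D_1 .
\]
Both $\dvo u_i$ and $\dvo u_j$ are at least $-B_i-B_j-D_1$, and $u_i-u_j$ vanishes at $x$. So $R_{ij}$ is effective. By \eqref{eq_ultra},
\begin{equation}\label{eq_R}
	\deg R_{ij}\leq\max\bigl(\deg(A_i+B_j),\deg(A_j+B_i)\bigr)-n\leq n .
\end{equation}
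We have
\begin{align*}
	\dvo(u_i/u_j)&=(A_i+B_j)-(A_j+B_i),\\
	\dvo(1-u_i/u_j)&=(x+R_{ij})-(A_j+B_i).
\end{align*}
Hence $u_i/u_j$ has width at most $n$, and $D_i-D_j$ is simple if and only if $R_{ij}$ is supported in $S$. Under either hypothesis of (a), the bound \eqref{eq_R} gives $\deg R_{ij}<n$. This proves (a).

Part (b) is clear if two of the $u_i$ agree. Otherwise, the five-term relation for $(\infty,0,u_1,u_2,u_3)$ reads
\begin{equation}\label{eq_five}
	[u_2/u_1]+[u_3/u_2]-[u_3/u_1]=[w]-[w'],
\end{equation}
where
\[
	w=\frac{u_3-u_1}{u_2-u_1},\qquad w'=\frac{u_3^{-1}-u_1^{-1}}{u_2^{-1}-u_1^{-1}} .
\]
Since $w'=wu_2/u_3$ and $1-w'=(1-w)u_1/u_3$, we find
\begin{equation}\label{eq_w}
\begin{aligned}
	\dvo w&=(R_{13}+B_2)-(R_{12}+B_3),\\
	\dvo(1-w)&=(R_{23}+B_1)-(R_{12}+B_3),\\
	\dvo w'&=(R_{13}+A_2)-(R_{12}+A_3),\\
	\dvo(1-w')&=(R_{23}+A_1)-(R_{12}+A_3).
\end{aligned}
\end{equation}
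So $w$ and $w'$ have width at most $n$. Under the hypothesis of (b), all these divisors are supported in $S$, and the right-hand side of \eqref{eq_five} lies in $P_n(S)$.
\end{proof}

\begin{lem}\label{lem_gen}
The group $Q$ is generated by the classes $\sym{N}$ with $N$ simple.
\end{lem}
\begin{proof}
Let $f$ have width at most $n$, with $f,1-f\in W$. If $x$ lies in none of the three fibres of $f$, then $[f]\in P_n(S)$. Otherwise, permuting $0,1,\infty$ changes $[f]$ only by a sign and lets us assume $f(x)=1$. Then $f\in U_1$. Write
\[
	(f^*0)^\circ=A_2+B_1,\qquad(f^*\infty)^\circ=A_1+B_2
\]
with admissible summands. By Lemma~\ref{lem_RR}(c), there are short divisors $A_3,B_3$ with $A_3-B_3\equiv A_1-B_1$. We use the notation of the previous proof, so $f=u_2/u_1$.

The divisor $R_{12}$ is supported in $S\cup\{x\}$ and has degree at most $n$. Hence either $\dvo f$ is simple, and we are done, or $R_{12}=x$. In the second case, $D_3-D_1$ and $D_3-D_2$ are simple and $D_2-D_1$ is not. So the $u_i$ are distinct and $R_{13},R_{23}$ are supported in $S$. By \eqref{eq_w}, both $w$ and $1-w$ lie in $\pi^{-1}U$. Therefore $w/(w-1)$ lies in $U_1$ and has a simple divisor, and $[w]=-[w/(w-1)]$. The same holds for $w'$. Now \eqref{eq_five} expresses $[f]$ by simple classes.
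\end{proof}

For every $j\in\Cl$ choose a representative $\sigma(j)$ which is a difference of two short divisors, with $\sigma(0)=0$. This is possible by Lemma~\ref{lem_RR}(c). For a difference $D$ of two admissible divisors, Lemma~\ref{lem_triangle}(a) allows us to define
\[
	\varepsilon(D):=\sym{D-\sigma(\bar D)}\in Q .
\]
If $D\equiv D'$ are two such differences, Lemma~\ref{lem_triangle}(b) shows that
\begin{equation}\label{eq_eps}
	\varepsilon(D)-\varepsilon(D')=\sym{D-D'}\qquad\text{whenever $D-D'$ is simple.}
\end{equation}

\begin{lem}\label{lem_cocycle}
There is a map $c\colon\Cl\times\Cl\rightarrow Q$ such that
\[
	c(j,j')=\varepsilon(Y_1-Y_2)+\varepsilon(Y_2-Y_3)-\varepsilon(Y_1-Y_3)
\]
for all admissible $Y_1,Y_2,Y_3$ for which $Y_1-Y_2$ has class $j$ and $Y_2-Y_3$ has class $j'$.
\end{lem}
\begin{proof}
Since $n>3\gamma$, for any $j,j'$ there is a triple $(Z_1,Z_2,Z_3)$ of short divisors with these classes. Define $c(j,j')$ by this triple. Given $(Y_1,Y_2,Y_3)$, the divisors $D_i:=Y_i-Z_i$ are congruent, and their differences are simple by Lemma~\ref{lem_triangle}(a). By \eqref{eq_eps}, the expressions for the two triples differ by
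\[
	\sym{D_1-D_2}+\sym{D_2-D_3}-\sym{D_1-D_3},
\]
which is zero by Lemma~\ref{lem_triangle}(b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_point}]
From the definitions we get $c(0,j)=0$ and
\begin{equation}\label{eq_dc}
	\bar\delta\varepsilon(D)=D-\sigma(\bar D),\qquad\bar\delta c(j,j')=\sigma(j+j')-\sigma(j)-\sigma(j').
\end{equation}
By the second formula, $\sigma$ induces a homomorphism $\Cl\rightarrow\Dcal/\bar\delta(Q)$. By the first, it sends the class of each point $y\in S\setminus\{o\}$ to $y$, and hence $\bar D$ to $D$ for all $D\in\Dcal$. Thus $\bar\delta(Q)=\Ncal$.

Let $\Omega\subseteq Q$ be generated by the elements
\begin{gather}
	c(j,j')+c(j+j',j'')-c(j,j'+j'')-c(j',j''),\label{eq_assoc}\\
	c(j,j')-c(j',j).\label{eq_comm}
\end{gather}
By \eqref{eq_dc} we have $\Omega\subseteq\ker\bar\delta$. We claim that equality holds. Modulo $\Omega$ the map $c$ is a normalized symmetric $2$-cocycle. So the set $G:=(Q/\Omega)\times\Cl$ is an abelian group under
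\[
	(q,j)+(q',j'):=(q+q'-c(j,j'),\ j+j'),
\]
and it contains $Q/\Omega$ as a subgroup. For a difference $D$ of admissible divisors put $\eta(D):=(\varepsilon(D),\bar D)\in G$. Lemma~\ref{lem_cocycle} says that
\begin{equation}\label{eq_eta}
	\eta(Y_1-Y_2)+\eta(Y_2-Y_3)=\eta(Y_1-Y_3)
\end{equation}
for admissible $Y_i$. Since $\Dcal$ is free, there is a homomorphism $\Theta\colon\Dcal\rightarrow G$ with $\Theta(y)=\eta(y)$ for every point $y\in S\setminus\{o\}$. Let $A$ be admissible and $y$ a point of $A$. Applying \eqref{eq_eta} to $(A,A-y,0)$, we get $\Theta(A)=\eta(A)$ by induction on $\deg A$. Applying it to $(A,B,0)$, we get $\Theta(A-B)=\eta(A-B)$ for all admissible $A,B$.

A simple $N$ has the form $(A+B')-(A'+B)$ with admissible summands. Put $D=A-B$ and $D'=A'-B'$. Then \eqref{eq_eps} gives
\[
	\Theta(N)=\eta(D)-\eta(D')=(\sym{N},0).
\]
By Lemma~\ref{lem_gen}, the composite $\Theta\circ\bar\delta$ is therefore the projection $Q\rightarrow Q/\Omega$. This proves $\ker\bar\delta=\Omega$.

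To finish (a), compute each term of \eqref{eq_assoc} with a triple of short divisors. This gives twelve values of $\varepsilon$. They fall into six pairs with opposite signs, belonging to the classes $j$, $j'$, $j''$, $j+j'$, $j'+j''$ and $j+j'+j''$. By Lemma~\ref{lem_triangle}(a) and \eqref{eq_eps}, each pair equals $\sym{N_i}$, where $N_i$ is a difference of two effective divisors of width at most $n-1$. The sum of the $N_i$ is zero because $\bar\delta$ kills \eqref{eq_assoc}. In the same way \eqref{eq_comm} is a sum of three such classes, to which we may add three copies of $[1]=0$.

For (b), let $n>4\gamma$, so that Lemma~\ref{lem_RR}(c) applies with $m=4$. Choose short $Y_1,\dots,Y_4$ whose consecutive differences have classes $j,j',j''$. Computed with the four triples contained in this quadruple, the terms of \eqref{eq_assoc} cancel. Next choose short $Y_1,\dots,Y_4$ such that $Y_1-Y_2$ and $Y_3-Y_4$ have class $j$, while $Y_1-Y_3$ and $Y_2-Y_4$ have class $j'$. Using the triples $(Y_1,Y_2,Y_4)$ and $(Y_1,Y_3,Y_4)$, we see that \eqref{eq_comm} equals
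\[
	\bigl(\varepsilon(Y_1-Y_2)-\varepsilon(Y_3-Y_4)\bigr)-\bigl(\varepsilon(Y_1-Y_3)-\varepsilon(Y_2-Y_4)\bigr).
\]
By \eqref{eq_eps} both brackets are $\sym{Y_1-Y_2-Y_3+Y_4}$. Hence $\Omega=0$.
\end{proof}

\section{The elliptic dilogarithm}
We now specialize to an elliptic curve $X=E$ with origin $o$, so that $\gamma=1$. Here the points of degree four can be removed from the generators, at the cost of one more family of relations. Let $\Rcal\subseteq\Lambda(F^\times)$ be generated by the following elements:
\begin{enumerate}
\item[(R1)] $f\wedge(1-f)$, where $f,1-f\in V_3$ and $f$ has width at most $4$;
\item[(R2)] $\delta([u_1]+\dots+[u_6])$, where $u_1\cdots u_6=1$, the $u_i$ take the value $1$ at a common point $x$ of degree $4$, and each $\dvo u_i$ is a difference of two effective divisors of width at most $3$.
\end{enumerate}
In (R2) the $u_i$ lie in $V_3$ and have degree at most $6$. So $1-u_i\in\pi V_3$ unless $u_i=1$, where $\pi$ is the uniformizer at $x$ given by Lemma~\ref{lem_RR} for $S=S_3$. The map $\rho$ sends the element (R2) to $u_1\cdots u_6=1$. Hence $\Rcal\subseteq\Lambda(V_3)$.

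\begin{thm}\label{thm_elliptic}
For every elliptic curve $E$ over a field $k$ there is an exact sequence
\[
	0\rightarrow\KT(E)\rightarrow\Lambda(V_3)/\Rcal\xrightarrow{\ \partial\ }\bigoplus_{\deg x\leq3}k(x)^\times\rightarrow\SK(E)\rightarrow0 .
\]
Every element of $\KT(E)$ is a sum of symbols $\{f,h\}$ with $f\in V_2$ and $h\in V_3$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm_main}(a) and the snake lemma, the first assertion follows once we know that $\Rcal$ is the kernel of $\Lambda(V_3)\rightarrow K_2(F)$. It is contained in the kernel. Conversely, let $\delta\xi\in\Lambda(V_3)$. By Theorem~\ref{thm_main}(b), we have $\xi\in P_4(S')$, where $S'$ consists of $S_3$ and finitely many points of degree $4$. If $x$ is one of these, Proposition~\ref{prop_point}(a) allows us to move $\xi$ into $P_4(S'\setminus\{x\})$ while changing $\delta\xi$ by elements (R2). After finitely many steps $\xi$ lies in $P_4(S_3)$, and then $\delta\xi$ is a combination of elements (R1).

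For each point $x$ of degree $3$ choose a uniformizer $\pi_x\in V(S_2\cup\{x\})$. The group $V_3$ is generated by $V_2$ and the $\pi_x$, and $\{\pi_x,\pi_x\}=\{-1,\pi_x\}$. It remains to treat $\{\pi_y,\pi_x\}$ for $x\neq y$. Apply Lemma~\ref{lem_RR}(c) with $n=3$, $m=2$ and $S=S_2\cup\{y\}$. We obtain $u$ with $u(x)=1$ and $\dvo u=y+B-A$, where $A,B$ are effective of degree at most $2$. Then $u\in\pi_yV_2$. Since $\deg u\leq5$, we also have $1-u\in\pi_xV_2$. The relation $\{u,1-u\}=0$ expresses $\{\pi_y,\pi_x\}$ in the required form.
\end{proof}

Finally let $k=\QQ$. Write $E(\CC)=\CC^\times/q^{\ZZ}$ with the usual real parameter $q$, and let
\[
	D_E(z):=\sum_{m\in\ZZ}D(q^mz)
\]
be the elliptic dilogarithm, where $D$ is the Bloch--Wigner function. For functions with divisors $\dv f=\sum_im_i(a_i)$ and $\dv h=\sum_jn_j(b_j)$ on $E(\CC)$, put
\[
	r(f\wedge h):=\sum_{i,j}m_in_jD_E(a_i-b_j).
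\]
We use two known results, in the form in which they enter \cite{GL}. By Bloch \cite{Bl}, the map $r$ factors through $K_2(F)$. By Beilinson's theorem \cite{Be} and the modularity of $E$ \cite{BCDT}, there is $\xi\in\KT(E)$ such that $r(\xi)$ is a non-zero rational multiple of $L(E,2)/\pi$.

\begin{cor}
For every elliptic curve $E/\QQ$, there is a Galois-invariant divisor $\sum_ic_i(P_i)$ with rational coefficients and $[\QQ(P_i):\QQ]\leq6$ such that
\[
	L(E,2)=\pi\sum_ic_iD_E(P_i).
\]
\end{cor}
\begin{proof}
By Theorem~\ref{thm_elliptic}, the class $\xi$ is a sum of symbols $\{f,h\}$ with $f\in V_2$ and $h\in V_3$. For each of them the divisor $\sum_{i,j}m_in_j(a_i-b_j)$ is Galois-invariant, and $a_i-b_j$ is defined over a field of degree at most $2\cdot3$.
\end{proof}

\begin{rem}
The degree $3$ in Theorem~\ref{thm_elliptic} cannot be lowered. Suppose that $E(\QQ)=\{o\}$. Then every point of degree two is of the form $\{P,-P\}$, so the divisors of functions in $V_2$ are symmetric. Since $D_E$ is odd, $r$ vanishes on $\Lambda(V_2)$, whereas $r(\xi)\neq0$. We do not know whether the bound $4\gamma$ in Theorem~\ref{thm_main}(b) is optimal.
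\end{rem}

\end{document}
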